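\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{df}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{pro}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\bS}{\partial\Sigma}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vga}{\vec{\gamma}}

\begin{document}

\title[Kuranishi Structures for Curves with Lagrangian Boundary]
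{A Short Construction of Kuranishi Structures on Moduli of
$J$-Holomorphic Curves with Lagrangian Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-C.~M.~Liu proved that the moduli space of stable $J$-holomorphic maps from
bordered Riemann surfaces, with boundary on a Lagrangian submanifold $L$, has a
Kuranishi structure with corners, which is orientable if $L$ is spin. We give a
short proof, in which the Kuranishi maps and the transition functions come out
smooth. The equation is first solved on a standard neck. Gluing then reduces to
the ordinary implicit function theorem on the nodal surface, and smoothness in
the gluing parameter follows from Landau's interpolation inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Any count of holomorphic curves with Lagrangian boundary has to cope with moduli
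spaces which are singular, have boundary, and need not be orientable. The
Kuranishi structures of Fukaya and Ono \cite{FO} describe such a space by
compatible finite dimensional reductions of the Cauchy--Riemann equation. They
were constructed for discs in \cite{FO3}, and for bordered surfaces of every
topological type by Liu \cite{Liu}.

The difficult part is the description of a neighborhood of a nodal map. Liu
preglues the map, builds approximate right inverses on the smoothed surfaces, and
runs Newton's iteration. The resulting Kuranishi maps are continuous, and the
transition functions are shown to be smooth along each stratum. Smoothness across
strata has required much more work. Fukaya, Oh, Ohta and Ono \cite{FO3b} obtain it
by estimating all derivatives in the neck length at every step of an iteration.
Hofer, Wysocki and Zehnder \cite{HWZ} obtain it, for closed curves, from scale
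calculus, and Pardon \cite{P2} outlines an approach through derived log smooth
manifolds. Hirschi and Hugtenburg \cite{HH} construct a global Kuranishi chart for
Liu's moduli spaces from projective embeddings of the domains and a relative
gluing theorem, and then make it smooth by equivariant smoothing theory.

\subsection{Main results}

Let $(X,\omega)$ be a symplectic manifold of dimension $2N$ with a tame almost
complex structure $J$ and a Lagrangian submanifold $L$. We write
\[
\cM=\bar{M}_{(g,h),(n,\vm)}(X,L\mid\beta,\vga,\mu)
\]
for the space of stable maps $u:(\Si,\bS)\to(X,L)$ with the following data. The
domain has genus $g$, ordered boundary circles $B^1,\ldots,B^h$, $n$ interior
marked points, and $m^i$ marked points on $B^i$. The map has class
$\beta\in H_2(X,L;\Z)$, boundary classes $\gamma^i\in H_1(L;\Z)$, and Maslov index
$\mu$. Put $m=m^1+\cdots+m^h$. Call $L$ \emph{relatively spin} if it is orientable
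and $w_2(TL)$ extends to $X$.

\begin{tm}\label{main}
The space $\cM$ is Hausdorff and has a smooth Kuranishi structure with corners of
virtual dimension
\[
d=\mu+(N-3)(2-2g-h)+2n+m.
\]
The charts consist of solutions of $\dbar_Ju=e$, with $e$ in a finite dimensional
space, and the Kuranishi map is $e$. The isotropy groups are the automorphism
groups of the stable maps. The corners of codimension $k$ consist of the maps with
$k$ boundary nodes. If $L$ is relatively spin, the Kuranishi structure is
orientable.
\end{tm}

This contains \cite[Theorem 1.2]{Liu}, where orientability is asserted for $L$
spin, or for $h=1$ and $L$ relatively spin. We allow boundary circles to shrink to
points. Gromov's compactness theorem \cite{Gr,Ye} is neither used nor reproved, and
we do not discuss the $S^1$-equivariant invariants to which Liu applies her
theorem.

Two observations shorten the proof. The first concerns small solutions on a neck
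$xy=t$, which are determined by the Cauchy integrals of their values on the two
ends. Near the ends, they converge at the rate $|t|^{1/4}$ as $t\to0$, and all
their derivatives in $\log t$ are bounded. Both facts follow quickly from one
linear estimate. By interpolation, all these derivatives then decay like powers of
$|t|$. This replaces the decay estimates of \cite{FO3b}. The second is that
smoothing a node amounts to adding a correction term to the equation on the
\emph{nodal} surface; see (\ref{F}). One application of the implicit function
theorem, on a fixed Banach manifold, then gives existence, injectivity,
surjectivity and smoothness of gluing together.

I have not seen these two steps used in this way. The other ideas are borrowed.
Treating the neck as a separate problem goes back to Ivashkovich and Shevchishin
\cite{IS} and Robbin, Ruan and Salamon \cite{RRS} for integrable $J$. The closest
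precedent is Shevchishin \cite{Sh}, who showed for general $J$ that maps of necks
form a topological Banach manifold; see also Sim\v{c}evi\'c \cite{Sim} for Floer
strips. The right inverse in Lemma~\ref{linear} appears in Sikorav \cite{Sik}. The
gluing profile is that of \cite{HWZ}. The thickened moduli spaces follow Pardon
\cite{P1}, and they are assembled as in \cite{FO}. Orientability for relatively spin
$L$ and all $h$ is known \cite{So,Ge,WW}; we include a direct proof.

We take for granted the deformation theory of closed stable curves, the $L^p$ bound
for the Cauchy transform, and the material of \cite[Appendices A--C]{MS}: elliptic
regularity, the Riemann--Roch theorem, and determinant lines. No result of
\cite{Liu} and no gluing theorem for maps is used.

\section{Deformations of Bordered Riemann Surfaces}

\subsection{Nodes and necks}

For $|t|<1/20$ let
\[
A_t=\{(x,y)\in\C^2\mid xy=t,\ |x|\le1,\ |y|\le1\}.
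\]
Its \emph{ends} are the circles $|x|=1$ and $|y|=1$. There are three kinds of
\emph{neck} $A_t^+$. The last two are halves of $A_t$ for an involution $\si$.
\[
\begin{array}{llll}
\text{interior:}& t\in\C, & & A_t^+=A_t;\\
\text{type H:}& t\ge0, & \si(x,y)=(\bar x,\bar y), &
 A_t^+=\{\mathrm{Im}\,x\ge0\ge\mathrm{Im}\,y\};\\
\text{type E:}& t\ge0, & \si(x,y)=(\bar y,\bar x), & A_t^+=\{|x|\ge|y|\}.
\end{array}
\]

A \emph{prestable bordered Riemann surface} \cite{KL} is a half $\Si$ of a compact
connected nodal curve $\Si_\C$ with an antiholomorphic involution $\si$. Thus
$\Si_\C=\Si\cup\si\Si$, and $\bS=\Si\cap\si\Si$ is the fixed locus. Near a node,
$\Si$ is one of the three models $A_0^+$. Its type $(g,h)$ and its boundary circles
are those of the surface obtained by replacing each $A_0^+$ by $A_t^+$, $t\ne0$.
Isomorphisms preserve the marked points and the order of the boundary circles. The
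surface is \emph{stable} if it has finitely many automorphisms.

\subsection{Universal families}\label{families}

By a \emph{family} we mean a continuously varying half of the real fibers of a
holomorphic family of pointed nodal curves with an antiholomorphic involution.

\begin{pro}\label{DM}
A stable surface $\Si$ of type $(g,h)$ with $(n,\vm)$ marked points is the fiber
$\Si_0$ of a family $\cC\to B$ with the following properties.
\begin{enumerate}
\item $B$ is a neighborhood of $0$ in $\R^k\times\C^{l_0}\times[0,\infty)^{l_1}$, of
dimension $6g+3h-6+2n+m$, with coordinates $(\zeta,t_1,\ldots,t_{l_0+l_1})$. Near
the $i$-th node, $\cC$ is the family of necks $A^+_{t_i}$.
\item An isomorphism from a fiber of any family onto any fiber $\Si_b$ of $\cC$
extends uniquely to a germ of real analytic maps of families.
\item Suppose that $b_\nu\to b$ and $b'_\nu\to b'$ in two such families, and that
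$f_\nu:\Si_{b_\nu}\to\Si'_{b'_\nu}$ are isomorphisms. Then infinitely many $f_\nu$
are induced by the extension of one isomorphism $\Si_b\to\Si'_{b'}$.
\item Finitely many such families contain all stable surfaces of the given type.
\end{enumerate}
\end{pro}

\begin{proof}
For closed pointed curves these statements are the existence of universal
deformations and the properness of the Deligne--Mumford orbifold; see \cite{RS} or
\cite[Chapters XI, XII]{ACG}. Apply them to $\Si_\C$. By uniqueness, $\si$ extends to
its universal deformation, and the extension of an isomorphism commuting with the
involutions again commutes with them. Choose coordinates on the base compatible with
$\si$. At a real node, the real analytic Morse lemma with parameters writes
$\pm t_i$ as a difference or a sum of two real squares. These are the models H and E.
With suitable signs, the half $\Si$ persists over those real points where $t_i\ge0$
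for all real nodes, and these points form $B$. This gives (1)--(3). For (4),
properness shows that in a small universal deformation of a closed curve, every
antiholomorphic involution of a fiber comes from one of the finitely many
involutions of the central fiber. Each of those has finitely many halves.
\end{proof}

Now let $\Si$ be prestable, and let $Z$ be a finite set of smooth unmarked interior
points such that $(\Si,Z)$ is stable. Let $G$ be the finite group of automorphisms of
$\Si$ preserving the set $Z$. By (2), $G$ acts on the universal family of $(\Si,Z)$.
By (3), we may shrink the base so that
\begin{equation}\label{torsor}
\begin{array}{l}
\text{every isomorphism between two fibers which preserves the set}\\
\text{of added points is induced by a unique element of $G$.}
\end{array}
\end{equation}
We also allow a list $z=(z_1,\ldots,z_r)$ of added smooth interior points, possibly
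with repetitions, which contains such a set $Z$. The base of its universal family is
an open set in a fiber power of the family of $(\Si,Z)$, which records the positions
of the remaining points. This family satisfies (1), with $n+r$ in place of $n$, and
(2). In particular its germ does not depend on $Z$.

\subsection{The smooth structure}

Replace each coordinate $t=t_i$ on $B$ by the coordinate $\tau$ given by
\begin{equation}\label{profile}
|t|=\exp(-e^{1/|\tau|}),\qquad \arg t=\arg\tau.
\end{equation}

\begin{lm}\label{coordinates}
The smooth structure on $B$ defined by $(\zeta,\tau)$ does not depend on the choice
of the coordinates $(\zeta,t)$.
\end{lm}

\begin{proof}
Since $t$ is smooth in $\tau$, smooth functions of $(\zeta,t)$ are smooth in
$(\zeta,\tau)$. Another equation for the divisor $t=0$ has the form $t'=te^f$, with
$f$ analytic, and real for a boundary node. Then
\[
\tau'=\frac{\tau\,e^{i\,\mathrm{Im}f}}
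{1+|\tau|\log\left(1-e^{-1/|\tau|}\,\mathrm{Re}f\right)}.
\]
This is smooth because $e^{-1/|\tau|}$ and $|\tau|e^{-1/|\tau|}$ are smooth.
\end{proof}

From now on $B$ carries this smooth structure. The complement $\cC^\circ$ of the
nodes is locally a product over $B$, and carries the induced structure.
Isomorphisms of universal families and maps forgetting added points are smooth.

\section{The Space of Stable Maps}

\subsection{Elliptic regularity}

\begin{pro}\label{regularity}
Consider the equation $\frac12(du+J(u)\,du\,j)=\nu(z,u)$, with $j$ and $\nu$ smooth,
on a disc, or on a half disc whose diameter is mapped to $L$. Let $j$ and $\nu$
depend smoothly on a finite dimensional parameter $s$.
\begin{enumerate}
\item Solutions of class $W^{1,4}$ are smooth. For solutions with values in a compact
set, a $W^{1,4}$ bound gives local $C^k$ bounds for every $k$, locally uniformly
in $s$.
\item Uniform convergence of solutions implies $C^\infty_{\mathrm{loc}}$ convergence.
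\item If $s\mapsto u_s\in W^{1,4}$ is a smooth family of solutions, then $u_s(z)$ is
smooth in $(s,z)$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) is \cite[Section B.4]{MS}, applied to the graph of $u$. For (2), work near a
point, in coordinates in which $L$ is linear and the coefficients are almost
constant. For a cutoff function $\chi$, the Calder\'on--Zygmund inequality gives
$\|d(\chi u)\|_4\le\frac12\|d(\chi u)\|_4+C$, so (1) applies. For (3), each
derivative $\pa_s^ku_s$ solves a linear Cauchy--Riemann boundary value problem whose
coefficients and right hand side involve only lower derivatives in $s$. By induction
it is locally bounded in every $C^l$. As it is continuous in $s$ in the $C^0$ norm, it
is so in every local $C^l$ norm.
\end{proof}

\subsection{Stabilizing submanifolds}

A \emph{map} $u:(\Si,\bS)\to(X,L)$ is continuous, and smooth on the normalization.
Its data $(\beta,\vga,\mu)$ are those of its composition with the map which collapses
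a smoothing of $\Si$ onto $\Si$. A \emph{stable map} is a $J$-holomorphic map with
finitely many automorphisms.

\begin{df}
A compact submanifold $D\subset X$ of codimension two, possibly with boundary,
\emph{stabilizes} a map $(\Si,u)$ if $u$ misses $\pa D$ and is transverse to $D$, the
set $u^{-1}(D)$ consists of smooth unmarked interior points, and $(\Si,u^{-1}(D))$ is
stable.
\end{df}

\begin{lm}\label{divisor}
Any finitely many stable maps are stabilized by a common $D$.
\end{lm}

\begin{proof}
On an unstable component of a domain the map is nonconstant, hence an immersion on
some open set. Choose three points in each such set, all with different images. Take
disjoint charts $\R^2\times\R^{2N-2}$ centered at the images, such that the first
projection of the map is a local diffeomorphism at the chosen point. In each chart,
Sard's theorem gives a small $c\in\R^2$ which is a regular value of all the projected
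maps, and is not attained at a node, a marked point or a boundary point. The maps meet
$\{c\}\times\R^{2N-2}$ in a countable set. Choose a large closed ball in this plane
whose boundary they miss. Let $D$ be the union of these balls.
\end{proof}

\subsection{Topology and Hausdorffness}

Let $\cC\to B$ be a universal family with added points. We topologize pairs $(b,u)$,
where $u$ is a map on $\Si_b$, by the Hausdorff distance between graphs in
$\cC\times X$. The data $(\beta,\vga,\mu)$ are locally constant, since nearby maps
become homotopic on a common smoothing. Let $\cZ(\cC)$ be the space of pairs which
represent points of $\cM$ when the added points are forgotten. It is separable and
metrizable. Give $\cM$ the quotient topology from the disjoint union of the
$\cZ(\cC)$.

\begin{rem}
This is a standard description of Gromov's topology, called the $C^\infty$ topology in
\cite{Liu}. There one asks for smooth convergence away from the nodes and for
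convergence of areas. For domains the two notions agree by \cite{RS}, applied to the
doubles. A neck with small area and short ends has small diameter, by monotonicity.
Conversely, Lemma~\ref{small} below bounds $\|du\|_4$ on a neck of small diameter, so
no area is lost at the nodes.
\end{rem}

\begin{lm}\label{topology}
\begin{enumerate}
\item The maps $\cZ(\cC)\to\cM$ are open.
\item Suppose that $\rho_\nu\to[\Si,u]$ in $\cM$. Let $\cC$ be the universal family of
$(\Si,z)$, where $u$ meets a stabilizing submanifold $D_j$ at $z_j$. Then for large
$\nu$ the $\rho_\nu$ have lifts $(b_\nu,u_\nu)\to(0,u)$ with
$u_\nu(z_j(b_\nu))\in D_j$.
\item $\cM$ is second countable and Hausdorff.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $(b,u)\in\cZ(\cC)$ and $(b',u')\in\cZ(\cC')$ be isomorphic. Extend the added
points of $\Si_b$ to local sections of $\cC'$. Proposition~\ref{DM}(2) gives a
continuous map over $\cM$ from a neighborhood of $(b',u')$ to $\cZ(\cC)$, taking
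$(b',u')$ to $(b,u)$. So the saturation of an open set is open.

(2) By (1) there are lifts converging to $(0,u)$. By Proposition~\ref{regularity}(2),
they meet $D_j$ transversally at exactly one point near $z_j$, and this point tends to
$z_j$. Use these as the new added points, by applying Proposition~\ref{DM}(2) to the
family over the fiber power of $\cC$.

(3) Second countability follows from (1) and Proposition~\ref{DM}(4). Suppose that a
sequence has two limits, and let $D$ stabilize both. By (2) it has two convergent
lifts whose added points are exactly the preimages of $D$. After reordering these and
passing to a subsequence, Proposition~\ref{DM}(3) gives one isomorphism of families
which carries the first lift to the second. Hence the limits are isomorphic.
\end{proof}

\section{$J$-Holomorphic Maps of Necks}\label{necks}

In this section, constants $C$ do not depend on $t$.

\subsection{The linear problem}

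Give $A_t$ the metric induced from $\C^2$. Let $W_t$ be the space of continuous
$W^{1,4}$ maps $A_t\to\C^N$, with the norm $\|u\|=\sup|u|+\|du\|_4$. Let $L_t$ be the
space of $\C^N$-valued $(0,1)$-forms of class $L^4$, and let $H\subset W_0$ be the
subspace of holomorphic maps. Let $K_\kappa$ be the union of the collars
$\kappa\le|x|\le1$ and $\kappa\le|y|\le1$. We use $x$ and $y$ to regard it as the same
subset of every $A_t$ with $|t|<\kappa^2$. Fix a cutoff function $\chi$, depending
only on $\max(|x|,|y|)$, which is supported in $K_{1/2}$ and equals $1$ near the ends.

For $t\neq 0$ the projection $x$ is injective and conformal on $A_t$, and does not
increase lengths. Hence, for $\Omega\subset A_t$,
\begin{equation}\label{conformal}
\int_\Omega|d(f\circ x)|^4\le\int_{x(\Omega)}|df|^4,
\end{equation}
and likewise for $y$. So the operators
\[
R_t:W_0\to W_t,\qquad R_tf(x,y)=f(x,0)+f(0,y)-f(0,0),
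\]
are uniformly bounded. On $\{|x|\ge|y|\}$ the metric is within a factor $\sqrt2$ of
$|dx|$.

For $u\in W_t$ let $u_1(x)$ and $u_2(y)$ be the Cauchy integrals of $u$ over the two
ends. They are holomorphic on the unit disc. Define
\[
\Pi:W_t\to H,\qquad \Pi u=u_1(x)+u_2(y)-\tfrac12\left(u_1(0)+u_2(0)\right).
\]
Let $P:L^4\to W^{1,4}$ be the Cauchy transform of the unit disc, a bounded right
inverse of $\dbar$. The Cauchy--Pompeiu formula gives $u_1=\chi u-P\dbar(\chi u)$ on
the $x$-disc, and similarly for $u_2$. So $\Pi$ is uniformly bounded. It depends only
on the values of $u$ on the ends.

\begin{lm}\label{linear}
The operator $(\dbar,\Pi):W_t\to L_t\oplus H$ is an isomorphism, and its inverse is
bounded uniformly in $t$.
\end{lm}

\begin{proof}
Laurent expansion shows that the kernel is zero and that $\Pi R_t\xi=\xi$ for
$\xi\in H$. Given $\eta\in L_t$, restrict it to $\{|x|\ge|y|\}$ and to
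$\{|y|\ge|x|\}$, and extend by zero to forms $\eta_1$, $\eta_2$ on the $x$-disc and
the $y$-disc. Then $v=(P\eta_1)(x)+(P\eta_2)(y)$ satisfies $\dbar v=\eta$, and
$\|v\|\le C\|\eta\|_4$ by (\ref{conformal}). The preimage of $(\eta,\xi)$ is
$v+R_t(\xi-\Pi v)$.
\end{proof}

For a neck of type H or E, the operators $\dbar$, $\Pi$ and $R_t$ commute with
$u\mapsto\overline{\si^*u}$. In these cases $W_t$, $L_t$ and $H$ will denote the fixed
subspaces, so that Lemma~\ref{linear} still holds. Restriction identifies $W_t$ with
the $W^{1,4}$ maps on $A_t^+$ which are real on the fixed locus of $\si$, and $L_t$
with all $L^4$ forms of type $(0,1)$ on $A_t^+$. Nonlinear equations are imposed on
$A_t^+$ only.

\subsection{Small solutions}

Choose coordinates $\C^N$ around a point of $X$ such that $J(0)=i$. For a neck of type
H or E the point lies in $L$, and we also require $L=\R^N$. Taking $(0,1)$-parts with
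respect to $i$, put
\begin{equation}\label{N}
\cN(u)=\tfrac12\left(du+J(u)\,du\,j\right)^{0,1}=\dbar u+Q(u)\,du.
\end{equation}
Here $Q$ is smooth and $Q(0)=0$. For $J$ near $i$, the projection to the $(0,1)$-part
is an isomorphism on $J$-antilinear forms. So a map with small values is
$J$-holomorphic if and only if $\cN(u)=0$. Let $\Phi_t=(\cN,\Pi)$.

\begin{lm}\label{small}
There are $\delta,\ep>0$, independent of $t$, with the following properties. On the
ball $\|u\|<\delta$, the derivative $d\Phi_t$ has a uniformly bounded inverse, and
\begin{equation}\label{lipschitz}
\|u-u'\|\le C\,\|\Phi_t(u)-\Phi_t(u')\|.
\end{equation}
For $\xi\in H$ with $\|\xi\|<\ep$, there is exactly one $J$-holomorphic
$u_{t,\xi}\in W_t$ with $\sup|u_{t,\xi}|<\delta$ and $\Pi u_{t,\xi}=\xi$. It satisfies
$\|u_{t,\xi}\|\le C\|\xi\|$.
\end{lm}

\begin{proof}
The operator $d\Phi_t(u)-(\dbar,\Pi)$ has norm at most $C\|u\|$. So Lemma~\ref{linear}
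and the inverse function theorem give the first statement, and a unique solution in
the ball. Any solution with $\sup|u|<\delta$ satisfies
$\|u\|\le C\delta\|u\|+C\|\xi\|$, by Lemma~\ref{linear} and (\ref{N}). If
$C\delta\le\frac12$ and $2C\ep<\delta$, it therefore lies in the ball.
\end{proof}

We decrease $\ep$ so that also $\|R_tu_{0,\xi}\|<\delta$.

\subsection{Dependence on the gluing parameter}

\begin{pro}\label{neck}
\begin{enumerate}
\item Near any $t\ne0$ the necks have a smooth trivialization in which
$u_{t,\xi}\in W^{1,4}$ is smooth in $(t,\xi)$.
\item $u_{xy,\xi}(x,y)$ is continuous in $(x,y,\xi)$.
\item For $|t|<\kappa^2/3$, the restriction
$u_{t,\xi}|_{K_\kappa}\in W^{1,4}(K_\kappa)$ is a smooth function of $(\tau,\xi)$,
including at $\tau=0$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: bounded derivatives.} Fix a smooth function $\lambda$ on $\R$ with
$\lambda(s)=0$ for $s\le-1$ and $\lambda(s)+\lambda(-s)=1$. For $t\ne0$ and small
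$w\in\C$, define a diffeomorphism
\[
\theta_w:A_t\to A_{te^w},\qquad
\theta_w(x,y)=\left(xe^{w\lambda},\,ye^{w(1-\lambda)}\right),\qquad
\lambda=\lambda(\log|y/x|).
\]
For types H and E we take $w$ real, and then $\theta_w$ commutes with $\si$. It is the
identity near the ends, and on $K_\kappa$ if $|t|<\kappa^2/3$. In the coordinate
$\log(x/\sqrt t)$, the complex structure $j_w=\theta_w^*j$ does not depend on $t$. The
pointwise norm of an endomorphism is conformally invariant, so all derivatives of $j_w$
in $w$ are bounded in $C^0$, uniformly in $t$.

Let $\cN_w$ be the middle expression of (\ref{N}), with $du\,j$ replaced by $du\,j_w$.
The map $(w,u)\mapsto(\cN_w(u),\Pi u)$ is smooth, and each of its derivatives is bounded
uniformly in $t$. Solve $(\cN_w(u),\Pi u)=(0,\xi)$ near $w=0$ by the implicit function
theorem. By uniqueness, the solution is $u_{te^w,\xi}\circ\theta_w$. This proves (1).
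The derivatives of the solution at $w=0$ are universal polynomials in $(d\Phi_t)^{-1}$
and the derivatives of $(\cN_w,\Pi)$, so they are uniformly bounded. The same holds for
the derivatives of $u_{0,\xi}$ in $\xi$. Write $t=e^{-T+i\vartheta}$ and
\[
f(T,\vartheta,\xi)=u_{t,\xi}|_{K_\kappa}-u_{0,\xi}|_{K_\kappa},
\]
omitting $\vartheta$ for types H and E. We have shown that every derivative of $f$ is
bounded.

\emph{Step 2: a rate of convergence.} Let $v=R_tu_{0,\xi}$. On $\{|x|\ge|y|\}$ we have
$|y|\le|t|^{1/2}$ and
\begin{equation}\label{difference}
v(x,y)-u_{0,\xi}(x,0)=u_{0,\xi}(0,y)-u_{0,\xi}(0,0).
\end{equation}
By Proposition~\ref{regularity}(1), $|du_{0,\xi}|\le C$ where $|x|,|y|\le\frac12$. The
disc $|y|\le|t|^{1/2}$ has area $\pi|t|$. So by (\ref{conformal}), the function
(\ref{difference}) has norm at most $C|t|^{1/4}$ on this half of $A_t$. The other half
is symmetric. Now $u_{0,\xi}$ solves the equation, $\cN$ is local and Lipschitz, and
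$\Pi$ is controlled by the norm on $K_{1/2}$. Hence
$\|\Phi_t(v)-(0,\xi)\|\le C|t|^{1/4}$, and (\ref{lipschitz}) gives
\[
\|u_{t,\xi}-R_tu_{0,\xi}\|\le C|t|^{1/4}.
\]
This proves (2) along $xy=0$; elsewhere it follows from (1). Together with the bound on
(\ref{difference}), it also gives $\|f\|\le Ce^{-T/4}$.

\emph{Step 3: interpolation.} Taylor's formula on a ball of radius $r$ gives Landau's
inequality at its center:
\[
\|df\|\le\frac2r\sup\|f\|+\frac r2\sup\|d^2f\|.
\]
If $f=O(e^{-aT})$ and $d^2f$ is bounded, the choice $r=e^{-aT/2}$ gives
$df=O(e^{-aT/2})$. Applying this to $f,df,d^2f,\ldots$ in turn, we find
\[
d^kf=O\left(e^{-T/2^{k+2}}\right)\qquad(T\to\infty),
\]
locally uniformly in $\xi$. Every derivative of $T=e^{1/|\tau|}$ and of $\vartheta$ with
respect to $\tau$ is $O(T^2)$. So all derivatives of $f$ in $(\tau,\xi)$ tend to zero
faster than any power of $|\tau|$. Thus $f$, extended by zero, is smooth at $\tau=0$.
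This proves (3).
\end{proof}

\section{Construction of the Kuranishi Structure}

\subsection{Smooth Kuranishi structures with corners}

\begin{df}\label{kuranishi}
A \emph{smooth Kuranishi structure with corners} of virtual dimension $d$ on a Hausdorff
space $M$ consists of the following.
\begin{enumerate}
\item For each $p\in M$: a manifold with corners $V_p$, a vector bundle $E_p$ over it with
$\dim V_p-\mathrm{rank}\,E_p=d$, a finite group $\Gamma_p$ acting on both, an equivariant
section $s_p$, and a map $\psi_p:s_p^{-1}(0)\to M$ which induces a homeomorphism from
$s_p^{-1}(0)/\Gamma_p$ onto an open neighborhood of $p$.
\item For each $q$ in the image of $\psi_p$: an invariant neighborhood $V_{pq}\subset V_q$
of $\psi_q^{-1}(q)$, a homomorphism $h_{pq}:\Gamma_q\to\Gamma_p$, and an equivariant
embedding $\phi_{pq}:V_{pq}\to V_p$ covered by an equivariant bundle embedding
$\hat\phi_{pq}$, with $\hat\phi_{pq}s_q=s_p\phi_{pq}$ and $\psi_p\phi_{pq}=\psi_q$.
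\end{enumerate}
The actions, sections and embeddings are smooth. Along the zero set, $ds_p$ identifies the
normal bundle of $\phi_{pq}$ with $E_p/E_q$. For $r\in\psi_q(s_q^{-1}(0)\cap V_{pq})$, the
maps $\hat\phi_{pq}\hat\phi_{qr}$ and $\hat\phi_{pr}$ agree near $\psi_r^{-1}(r)$ up to an
element of $\Gamma_p$.

An \emph{orientation} is a choice of $\Gamma_p$-invariant orientations of the lines
$\det TV_p\otimes(\det E_p)^{-1}$ which is compatible with these identifications.
\end{df}

The definition in \cite{Liu} asks less: the sections need only be continuous, and there is
no condition on $ds_p$. The element of $\Gamma_p$ in the cocycle condition is not displayed
there. It has to be understood, as in \cite{FO3}, since it is needed already for the orbifold
$\C/\{\pm1\}$.

\subsection{Gluing}

Let $\cC\to B$ be a universal family with central fiber $\Si$. Let $E$ be a finite
dimensional complex vector space, with a linear map to the smooth sections of
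$\Lambda^{0,1}_{\cC^\circ/B}\otimes TX$ over $\cC^\circ\times X$ which vanish over a
neighborhood of the nodes. Write $e(u)$ for the form $z\mapsto e(z,u(z))$, and put
\[
\cY=\{(b,u,e)\mid u:(\Si_b,\pa\Si_b)\to(X,L),\ e\in E,\ \dbar_Ju=e(u)\}.
\]
Let $\cD:W^{1,4}\oplus E\to L^4$ be the linearization of this equation in $(u,e)$. Its
restriction to $W^{1,4}$ is a real Cauchy--Riemann operator $D_u$ on $(u^*TX,u^*TL)$. It is
Fredholm, because the nodes impose finitely many linear conditions on sections over the
normalization. A point of $\cY$ is \emph{regular} if $\cD$ is onto.

\begin{tm}\label{gluing}
Near a regular point $(0,u_0,e_0)$, the space $\cY$ is a smooth manifold with corners with
the following properties.
\begin{enumerate}
\item The map $\cY\to B$ is locally the projection of a product. All points are regular, and
the tangent spaces of the fibers are the spaces $\ker\cD$.
\item A continuous map from a manifold with corners $S$ to $\cY$ is smooth if and only if its
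components $b$ and $e$ and the induced map $S\times_B\cC^\circ\to X$ are smooth.
\end{enumerate}
\end{tm}

\begin{proof}
Choose coordinates on $X$ as in Section~\ref{necks} at the image of each node. Rescale $x$,
$y$, $t$ at each node and shrink $B$, so that $E$ vanishes on the necks, and
$\sup|u_0|<\delta$ and $\|\Pi u_0\|<\ep$ there. Trivialize $\cC$ smoothly outside the sets
$\{|x|,|y|<\frac12\}$, preserving $x$ and $y$ on the collars. Then $\Si_b$ is obtained from
$\Si$ by changing the complex structure outside the necks to some $j_b$, smooth in $b$, and
replacing each $A_0^+$ by $A_t^+$. For each neck put
\[
c(t,\xi)=\chi\cdot(u_{t,\xi}-u_{0,\xi})\in W_0.
\]
By Proposition~\ref{neck}(3) this is smooth in $(\tau,\xi)$. Moreover $c(0,\xi)=0$, and
$\Pi c=\xi-\xi=0$.

Let $\cW$ be the Banach manifold of continuous $W^{1,4}$ maps $(\Si,\bS)\to(X,L)$ near $u_0$.
For $(b,v,e)\in B\times\cW\times E$ define
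\begin{equation}\label{F}
F(b,v,e)=
\begin{cases}
\dbar_{j_b,J}\,v-e(v)&\text{outside the necks},\\
\cN\left(v-c(t,\Pi v)\right)&\text{on each neck}.
\end{cases}
\end{equation}
Forms of class $L^4$ need not match along the ends, so $F$ is a smooth section of a Banach
bundle. For $b=0$ it is $\dbar_Jv-e(v)$, up to a bundle isomorphism on the necks. Its
derivative in $(v,e)$ at $(0,u_0,e_0)$ is therefore onto. By the implicit function theorem,
$F^{-1}(0)$ is locally diffeomorphic over $B$ to $B\times\ker\cD$.

We identify $F^{-1}(0)$ with $\cY$ near this point. Let $F(b,v,e)=0$, and on a neck put
$\xi=\Pi v$. Then $v-c(t,\xi)$ is a small $J$-holomorphic map whose image under $\Pi$ is
$\xi$, so it equals $u_{0,\xi}$. Hence $v=u_{t,\xi}$ near the ends. The map $u$ on $\Si_b$
which equals $v$ outside the necks and $u_{t,\xi}$ on them is thus a $W^{1,4}$ solution, and
so is smooth. By Proposition~\ref{neck}(2) its graph depends continuously on $(b,v,e)$.

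Conversely, let $(b,u,e)\in\cY$ be close to $(0,u_0,e_0)$. By
Proposition~\ref{regularity}(2), $u$ is $C^1$-close to $u_0$ on the collars and outside the
necks. So Lemma~\ref{small} gives $u=u_{t,\Pi u}$ on each neck. Put
\begin{equation}\label{inverse}
v=u\ \text{ outside the necks},\qquad v=\chi u+(1-\chi)\,u_{0,\Pi u}\ \text{ on each neck}.
\end{equation}
Then $F(b,v,e)=0$, and $v$ depends continuously on $(b,u,e)$. The two constructions are
mutually inverse.

To finish (1), note that the derivative of $F$ in $(v,e)$ remains onto at nearby zeros. Run
the last two paragraphs for the linearized equations, with $\pa_\xi u_{t,\xi}$ in place of
$u_{t,\xi}$. This matches the pairs $(\dot v,\dot e)$ whose image under $dF$ vanishes on the
necks with the pairs $(\dot u,\dot e)$ whose image under $\cD$ vanishes on the necks. The two
images agree elsewhere. So the kernels correspond, and the range of $\cD$ contains all forms
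which vanish on the necks. Any form is congruent to one of these modulo the range: solve the
linearized equation on the necks by Lemma~\ref{small}, and extend the solution to $\Si_b$.
Thus $\cD$ is onto.

For (2), near any point of $\cC^\circ$ the map $u$ is a smooth $W^{1,4}$-valued function on
$F^{-1}(0)$. Indeed, it equals $v$ outside the necks and near their ends, and
Proposition~\ref{neck}(1),(3) applies inside. Proposition~\ref{regularity}(3) now gives the
``only if'' part. The ``if'' part follows from (\ref{inverse}).
\end{proof}

\subsection{Local charts}

Given a stable map $(\Si,u)$, choose a submanifold $D$ which stabilizes it. Let $\cC\to B$ and
$G$ be the universal family and the group of $(\Si,u^{-1}(D))$, with (\ref{torsor}) in force.
Smooth forms supported away from the nodes are dense in $L^4$, so finitely many of them span the
cokernel of $D_u$. Extend them from the graph of $u$ to sections over $\cC\times X$ which vanish
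near the nodes, and let $E$ be the complex span of their $G$-orbits. We call
$\alpha=(D_\alpha,\cC_\alpha,G_\alpha,E_\alpha)$, so obtained, a \emph{datum}.

An \emph{$\alpha$-frame} of a map $(\Si,u)$ stabilized by $D_\alpha$ is an isomorphism $f_\alpha$
from $\Si$ onto a fiber of $\cC_\alpha$ which takes $u^{-1}(D_\alpha)$ onto the set of added points.
If a map has an $\alpha$-frame, then $G_\alpha$ acts simply transitively on its $\alpha$-frames, by
(\ref{torsor}).

For a finite nonempty set $I$ of data, put $G_I=\prod G_\alpha$ and $E_I=\bigoplus E_\alpha$. Let
$V_I$ be the set of isomorphism classes of tuples $(\Si,u,(f_\alpha),(e_\alpha))$. Here $(\Si,u)$ is a
map with the topological data of $\cM$, $f_\alpha$ is an $\alpha$-frame, $e_\alpha\in E_\alpha$, and
\[
\dbar_Ju=\sum_{\alpha\in I}(f_\alpha^*e_\alpha)(u).
\]
We metrize $V_I$ by a norm on $E_I$ and the Hausdorff distance between the images of the domains in
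$\prod\cC_\alpha\times X$. The group $G_I$ acts on $V_I$, and $s_I=(e_\alpha):V_I\to E_I$ is
equivariant. Forgetting the frames gives $\psi_I:s_I^{-1}(0)\to\cM$. A zero of $s_I$ is
\emph{regular} if $E_I$ spans the cokernel of $D_u$.

\begin{pro}\label{charts}
\begin{enumerate}
\item $\psi_I$ induces an open embedding $s_I^{-1}(0)/G_I\to\cM$. The stabilizer of a zero is the
automorphism group of its stable map.
\item The regular zeros are open in $s_I^{-1}(0)$. Near them, $V_I$ is a smooth manifold with corners
of dimension $d+\dim_\R E_I$, on which $G_I$ acts smoothly and $s_I$ is smooth. The gluing parameters
$\tau_i$ are part of a local coordinate system.
\item Let $I\subset I'$, and let $y'$ be a zero in $V_{I'}$ whose image in $V_I$ is regular. Near $y'$,
the equations $e_\alpha=0$ for $\alpha\in I'\setminus I$ cut out a submanifold transversally.
Forgetting the extra frames is a local diffeomorphism $\pi$ from this submanifold to $V_I$.
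\end{enumerate}
\end{pro}

\begin{proof}
Fix a zero $y=(\Si,u,(f_\alpha),0)$. List the sets $u^{-1}(D_\alpha)$ one after another as
$z=(z_1,\ldots,z_r)$, and let $D_j$ be the submanifold to which $z_j$ belongs. Let $\cC\to B$ be the
universal family of $(\Si,z)$. Each $f_\alpha$ extends to a forgetful map $\cC\to\cC_\alpha$. Pull back
the $E_\alpha$ by these maps, and form $\cY$ with $E=E_I$. We claim that near $y$
\begin{equation}\label{slice}
V_I=\{(b,u',e)\in\cY\mid u'(z_j(b))\in D_j\text{ for }j=1,\ldots,r\}.
\end{equation}
For a nearby point of the right side, the $z_j(b)$ account for all intersections with the $D_\alpha$,
and these are transverse, by Proposition~\ref{regularity}(2). So the forgetful maps are frames.
Conversely, take a point of $V_I$ near $y$. Its frames order its intersection points. Fix
$\alpha_0\in I$, and regard $B$ as an open set in a fiber power of $\cC_{\alpha_0}$. The
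$\alpha_0$-frame and the intersection points then determine $b\in B$ and an identification of the domain
with $\Si_b$. For each $\alpha$, the given frame and the one induced by $\cC\to\cC_\alpha$ are close,
and differ by an element of the finite group $G_\alpha$. So they agree. Both constructions are
continuous, which proves the claim.

(1) By (\ref{slice}), $\psi_I$ is continuous, and by Lemma~\ref{topology}(2) it is open. The rest holds
because $G_I$ acts simply transitively on the frames of a given stable map.

(2) If $y$ is regular, Theorem~\ref{gluing} applies to $\cY$, and nearby zeros are regular. Move the
points $z_j$ on the fixed surface $\Si$, keeping $u$ fixed and $e=0$. By Theorem~\ref{gluing}(2) this is
a smooth family in $\cY$, along which all $\tau_i$ vanish. As $u$ is transverse to each $D_j$, the
conditions in (\ref{slice}) are transverse even on the stratum $\tau=0$. So they define a submanifold
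with corners of codimension $2r$, with the $\tau_i$ among its coordinates. By
Theorem~\ref{gluing}(2), Proposition~\ref{DM}(2) and Lemma~\ref{coordinates}, its smooth structure is
independent of $y$ and of all choices. In particular $G_I$ preserves it.

We compute the dimension at a nearby point with smooth domain. There $D_u$ has index $\mu+N(2-2g-h)$ by
the Riemann--Roch theorem \cite[Theorem C.1.10]{MS}. Hence
\[
\dim V_I-\dim_\R E_I=\mu+N(2-2g-h)+(6g+3h-6+2n+2r+m)-2r=d.
\]

(3) The zero $y'$ is regular too. Let $\cY'\to B'$ be its space in (\ref{slice}), and let $\cY\to B$ be
that of its image. Since $E_I$ already spans the cokernel, the extra components $e_\alpha$ form a
submersion on the fibers of $\cY'\to B'$. By Theorem~\ref{gluing}(2), their zero set is diffeomorphic to
$\cY\times_BB'$, that is, to $\cY$ with the extra points moving freely. On it the incidence conditions
are transverse, as in (2). Those for the extra points determine these points as smooth functions on
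$\cY$, and the others cut out $V_I$.
\end{proof}

\subsection{Transition functions}

Let $U_\alpha\subset\cM$ be the image of the regular zeros in $V_{\{\alpha\}}$. These sets are open and
locally compact by Proposition~\ref{charts}, and they cover $\cM$. As $\cM$ is Hausdorff and second
countable, we can choose a family of data and a locally finite cover of $\cM$ by compact sets
$\cM_\alpha\subset U_\alpha$.

For $p\in\cM$ put $I(p)=\{\alpha\mid p\in\cM_\alpha\}$, and choose a zero $y_p\in V_{I(p)}$ over $p$. It
is regular. Let $\Gamma_p$ be its stabilizer. Let $V_p$ be a small $\Gamma_p$-invariant neighborhood of
$y_p$ which is disjoint from its translates by $G_{I(p)}\setminus\Gamma_p$. We take it so small that its
zeros do not map to any $\cM_\alpha$ with $\alpha\notin I(p)$. Let $E_p$ be the trivial bundle with fiber
$E_{I(p)}$, and let $s_p$ and $\psi_p$ be the restrictions of $s_{I(p)}$ and $\psi_{I(p)}$. These satisfy
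Definition~\ref{kuranishi}(1).

Suppose that $q=\psi_p(y)$. Then $I(q)\subset I(p)$, and $\pi(y)=ay_q$ for some $a\in G_{I(q)}$. On a small
invariant neighborhood $V_{pq}$ of $y_q$ define
\begin{equation}\label{transition}
\phi_{pq}=\pi^{-1}\circ a,
\end{equation}
where $\pi^{-1}$ is the local inverse through $y$ given by Proposition~\ref{charts}(3). On fibers, let
$\hat\phi_{pq}$ be $a$ followed by the inclusion $E_{I(q)}\subset E_{I(p)}$. The projection
$G_{I(p)}\to G_{I(q)}$ maps the stabilizer of $y$, which lies in $\Gamma_p$, isomorphically onto that of
$\pi(y)$. Let $h_{pq}$ be conjugation by $a$ followed by the inverse of this isomorphism.
Definition~\ref{kuranishi}(2) is now immediate, and the condition on $ds_p$ is the transversality in
Proposition~\ref{charts}(3).

For the cocycle condition, note that near $y_r$ both $\phi_{pq}\phi_{qr}$ and $\phi_{pr}$ have the form
(\ref{transition}), say with $a,a'\in G_{I(r)}$. Choose the element of
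$G_{I(p)}=G_{I(r)}\times G_{I(p)\setminus I(r)}$ whose first component is $a'a^{-1}$ and which takes
$\phi_{pq}\phi_{qr}(y_r)$ to $\phi_{pr}(y_r)$. It exists by transitivity on frames. It lies in $\Gamma_p$,
because both points lie in $V_p$. It carries the first map to the second near $y_r$, because $\pi$ is
locally injective, and it does the same for the bundle maps.

This proves Theorem~\ref{main} except for orientability.

\begin{rem}
Given two choices of the data and the sets $\cM_\alpha$, their disjoint union is a third choice. By
Proposition~\ref{charts}(3), the germs of the charts of the first two embed in those of the third. So the
Kuranishi structure is independent of choices up to equivalence in the sense of \cite{Liu}.
\end{rem}

\subsection{Orientation}

Real Cauchy--Riemann operators on a given bundle pair form an affine space. An orientation of the
determinant line of one of them therefore orients all of them.

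\begin{lm}\label{loop}
Let $Y\to S^1$ be a bundle of smooth connected bordered Riemann surfaces whose monodromy preserves each
boundary circle. Let $\cV$ be a complex vector bundle over $Y$, and let $\cF\subset\cV|_{\pa Y}$ be a maximal
totally real subbundle. If $\cF$ is orientable and $w_2(\cF)$ extends to $Y$, then the determinant line of
$(\cV,\cF)$ is orientable over $S^1$.
\end{lm}

\begin{proof}
Let $w(\cV,\cF)\in\Z_2$ be the obstruction. It is additive under direct sums.

For $(\C,\R)$ the kernel of $\dbar$ is $\R$. The cokernel is dual to the space of holomorphic $1$-forms which
are real on $\bS$. By Hodge theory, taking real parts identifies this space with $H^1(\Si;\R)$. If $\hat\Si$ is
obtained by capping off the boundary circles, there is an exact sequence
\[
0\to H^1(\hat\Si;\R)\to H^1(\Si;\R)\to H^1(\bS;\R)\to\R\to0.
\]
The monodromy is symplectic on the first term and trivial on the last two. So $w(\C,\R)=0$.

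Next let $\ell$ be a line bundle with a trivialization over $\pa Y$. Such bundles are classified by
$H^2(Y,\pa Y;\Z)\cong H_1(Y;\Z)$. Since the fiber is connected, this group is generated by sections $s$ of
$Y\to S^1$ lying in the interior. The fiberwise exact sequence $0\to\ell(-s)\to\ell\to\ell|_s\to0$ shows that
twisting by $s$ changes the index by a complex line. So $w(\ell,\R)=w(\C,\R)=0$.

If $\cF$ is trivial, choose a frame of it. As $\dim Y=3$, all but one of the frame vectors extend to complex
linearly independent sections of $\cV$, by general position. Thus
$(\cV,\cF)\cong(\C,\R)^k\oplus(\ell,\R)$, and $w(\cV,\cF)=0$.

In general, $H^3(Y;\Z)=0$, so an extension of $w_2(\cF)$ is the reduction of $c_1(\Lambda)$ for some complex
line bundle $\Lambda$ over $Y$. The pair $(\Lambda\otimes_\R\C,\Lambda)$ has Cauchy--Riemann operators which
commute with the complex structure of $\Lambda$, so its obstruction vanishes. The real bundle $\cF\oplus\Lambda$
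over the closed surface $\pa Y$ has rank at least three and $w_1=w_2=0$, so it is trivial. Additivity and the
previous case give $w(\cV,\cF)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $L$ be relatively spin. Consider all complex structures $j$ and smooth maps $u$ on a fixed oriented surface
$\Si$ of type $(g,h)$, and the group of orientation preserving diffeomorphisms which preserve each boundary
circle. A path from $(j,u)$ to one of its translates closes up to a bundle $Y$. Lemma~\ref{loop} applies on $Y$
both to $(u^*TX,u^*TL)$ and to $(T\Si,T\bS)$. So we may fix orientations of $\det D_u$ and of $\det\dbar_{T\Si}$,
for all smooth domains, which are continuous and invariant under isomorphisms.

We first orient $V_I$ where the domain is smooth, using (\ref{slice}). The Kodaira--Spencer sequence
\[
0\to\ker\dbar_{T\Si}\to\bigoplus_zT_z\Si\oplus\bigoplus_qT_q\bS\to T_bB\to\mathrm{coker}\,\dbar_{T\Si}\to0
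\]
orients $B$. Here $z$ runs over the interior marked and added points, and $q$ over the boundary marked points in
their given order. The isomorphism $\det\ker\cD\cong\det D_u\otimes\det E_I$ orients the fibers of $\cY\to B$.
The normal bundle of $V_I$ in $\cY$ is the sum of the normal spaces of the $D_j$, and $du$ identifies it with the
complex vector space $\bigoplus T_{z_j}\Si$. Together these orient $V_I$. The spaces $E_\alpha$ and $T_{z_j}\Si$
are complex, so their order plays no role, and $G_I$ preserves the orientation.

These orientations are compatible with Proposition~\ref{charts}(3), as we see by following its proof. Setting the
extra $e_\alpha$ equal to zero removes the factor $\det E_{I'\setminus I}$ from $\det\ker\cD$. Each extra point
contributes $T_{z_j}\Si$ once to $TB'$ and once to the normal bundle, and the two contributions cancel.

Finally, the smooth domains form the set where all $\tau_i\ne0$. In each chart its complement consists of boundary
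faces and submanifolds of codimension two. So the orientation extends uniquely over the chart, and invariance and
compatibility persist by continuity. With the complex orientations of the $E_p$, this orients the Kuranishi
structure.
\end{proof}

\end{document}
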